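\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cpn}{\operatorname{cp}}
\newcommand{\ccn}{\operatorname{cc}}

\title{A short proof of Ning's theorem on clique partition\\
and clique covering numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f(n)$ be the largest amount by which the clique partition number of an
$n$-vertex graph can exceed its clique covering number. Ning recently proved
that $f(n)=\lfloor n^2/4\rfloor-\Theta(n^{4/3})$, settling a question of
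Erd\H{o}s, Faudree, and Ordman. We give a short proof that relies on no earlier
result. The upper bound comes from two linear inequalities relating these
parameters to the number of edges, each proved by a greedy choice of cliques.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph. A family of cliques of $G$ is a
\emph{clique cover} if each edge lies in at least one member, and a
\emph{clique partition} if each edge lies in exactly one. We write $\ccn(G)$
for the size of a smallest clique cover and $\cpn(G)$ for the size of a smallest
clique partition.

Erd\H{o}s, Goodman, and P\'osa~\cite{EGP} showed that neither parameter exceeds
$\lfloor n^2/4\rfloor$ when $G$ has $n$ vertices. Hence the same bound holds for
\[
 f(n)=\max_{|V(G)|=n}\bigl(\cpn(G)-\ccn(G)\bigr).
\]
A construction of Caccetta, Erd\H{o}s, Ordman, and Pullman~\cite{CEOP} comes
within $O(n^{3/2})$ of this bound. That left the following question, which is
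Problem~66 in Chung's collection~\cite{ChungProblems}.

\begin{problem}[Erd\H{o}s--Faudree--Ordman]\label{prob}
Does $f(n)=n^2/4+O(n)$ hold?
\end{problem}

Ning~\cite{Ning} showed that it does not, and found the order of the second
term. Our purpose is to give a simpler proof of this theorem.

\begin{theorem}[Ning]\label{thm:main}
For some absolute constants $C_1,C_2>0$ and all large $n$,
\[
 C_2n^{4/3}\leq\left\lfloor\frac{n^2}{4}\right\rfloor-f(n)\leq C_1n^{4/3}.
\]
\end{theorem}

The proof below gives $C_1=2$ and $C_2=1/30$. These values are not optimized.

The main work lies in the upper bound on $f(n)$. Ning starts from the weighted
form of the Erd\H{o}s--Goodman--P\'osa theorem, due to Gy\H{o}ri and
Kostochka~\cite{GK}, Chung~\cite{Chung}, and Kahn~\cite{Kahn}. A stability
version of Mantel's theorem then produces a nearly complete balanced cut, and
the edges inside its sides are estimated with the Caro--Wei bound and Vizing's
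theorem. Our upper bound uses none of these results, involves no cut, and
treats even and odd $n$ together.

Several ingredients come from earlier work. The graphs in the lower bound are
Ning's, with parts allowed to have unequal sizes, and Lemma~\ref{lem:cross} is
a weak form of an inequality of Erd\H{o}s, Faudree, and
Ordman~\cite[Lemma~4]{EFO}. Lemma~\ref{lem:edges} is proved by the classical
method, going back to~\cite{EGP}, of deleting a vertex of minimum degree
together with edge-disjoint cliques through it. The count of small cliques in
that proof is the usual greedy coloring argument, applied in the complement.
Inequalities like Lemma~\ref{lem:edges} also follow from results on packing
cliques in graphs above the Tur\'an density, studied by Gy\H{o}ri and
Tuza~\cite{GT} among others; see Balogh and Wigal~\cite{BW} for the history.
In particular, a flag-algebra theorem of Blumenthal et al.~\cite{BLPPPV}
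implies the stronger bound $3\cpn(G)+|E(G)|\leq n^2+2$ for large $n$. What we
add is the observation that a weak inequality of this kind, provable in a few
lines, can be combined with a greedy packing of large cliques to replace the
whole structural argument.

\medskip

\noindent
{\bf Outline of the proof.}
For the lower bound, we join two disjoint unions of cliques of order about
$n^{1/3}$ and count the edges between the two sides.

For the upper bound, we estimate the \emph{saving} $|E(G)|-\cpn(G)$ of an
optimal partition over the partition into single edges. Induction shows that
the saving is at most $10\delta$, where $\delta=n(n+1)/4-\cpn(G)$. On the other
hand, if $G$ is dense and $\ccn(G)$ is a small multiple of $n^{4/3}$, then
vertex-disjoint cliques of order about $n^{1/3}$ cover a positive proportion of
the vertices, and these cliques alone save $\Omega(n^{4/3})$. So $\delta$ and
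$\ccn(G)$ cannot both be small.

\medskip

\noindent
{\bf Organization.}
Section~\ref{sec:prelim} fixes notation and proves the crossing-edge
inequality. Section~\ref{sec:lower} contains the construction, and
Section~\ref{sec:upper} contains the upper bound and the proof of
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

A clique is a nonempty set of pairwise adjacent vertices. We write $e(G)$ for
the number of edges of $G$, and $N(v)$ and $d(v)$ for the neighborhood and
degree of a vertex $v$; note that $v\notin N(v)$. Since the single edges form a
clique partition, $\cpn(G)\leq e(G)$.

The next lemma is needed only for the construction.

\begin{lemma}\label{lem:cross}
Suppose that $V(G)$ is split into two sets $A$ and $B$, with $s$ edges between
them and $m$ other edges. Then $\cpn(G)\geq s-2m$.
\end{lemma}

\begin{proof}
A clique with $a$ vertices in $A$ and $b$ vertices in $B$ satisfies
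\[
 ab\leq 1+2\binom a2+2\binom b2,
\]
because the right side minus the left side equals
$\frac12\bigl((a-b)^2+(a-1)^2+(b-1)^2\bigr)$. Summing over the members of a
smallest clique partition gives $s\leq\cpn(G)+2m$.
\end{proof}

\section{The lower construction}\label{sec:lower}

One-sided estimates for the two parameters of Ning's graphs are enough.

\begin{proposition}\label{prop:lower}
For every $n\geq2$, we have $f(n)\geq\lfloor n^2/4\rfloor-2n^{4/3}$.
\end{proposition}

\begin{proof}
Let $k=\lceil n^{1/3}\rceil$ and $h=\lceil n^{2/3}/2\rceil$, so that
$hk\geq\lceil n/2\rceil$ and $h\leq n^{2/3}$. Take disjoint sets $A$ and $B$ of
sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, and split each into at most
$h$ parts of size at most $k$. Form $G$ by making each part a clique and
joining all of $A$ to all of $B$.

The union of a part of $A$ and a part of $B$ is a clique, and these unions
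cover every edge. Hence $\ccn(G)\leq h^2\leq n^{4/3}$. There are
$\lfloor n^2/4\rfloor$ edges between $A$ and $B$ and at most $n(k-1)/2$ other
edges, so Lemma~\ref{lem:cross} gives
\[
 \cpn(G)\geq\left\lfloor\frac{n^2}{4}\right\rfloor-n(k-1)
 \geq\left\lfloor\frac{n^2}{4}\right\rfloor-n^{4/3}.\qedhere
\]
\end{proof}

\section{The upper bound}\label{sec:upper}

We prove the bound in the following form.

\begin{proposition}\label{prop:upper}
If $n$ is large enough, then every $n$-vertex graph $G$ satisfies
\[
 \cpn(G)-\ccn(G)\leq\frac{n(n+1)}4-\frac{n^{4/3}}{28}.
\]
\end{proposition}

Our first lemma bounds the saving $e(G)-\cpn(G)$ from above.

\begin{lemma}\label{lem:edges}
Every $n$-vertex graph $G$ satisfies
\[
 9\cpn(G)+e(G)\leq\frac52\,n(n+1).
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $v$ be a vertex of
minimum degree $d$. Split $N(v)$ into cliques $Q_1,\ldots,Q_q$ greedily, at each
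step taking a largest clique of order at most three among the remaining
vertices. If $a_j$ of these cliques have order $j$, then
\begin{equation}\label{eq:counts}
 a_1+2a_2+3a_3=d
 \qquad\text{and}\qquad
 a_1+a_2\leq n-d.
\end{equation}
Only the inequality needs proof, and we may assume $d>0$. Fix $u\in Q_q$. Every
$Q_i$ of order at most two contains a vertex outside $N(u)$. For $i=q$ this
vertex is $u$ itself, and for $i<q$ we could otherwise have chosen
$Q_i\cup\{u\}$ instead of $Q_i$. Thus $a_1+a_2\leq n-d(u)\leq n-d$.

The cliques $Q_i\cup\{v\}$ are pairwise edge-disjoint and contain every edge at
$v$. Delete all their edges, and then $v$, to obtain a graph $G'$ on $n-1$
vertices. We have
\[
 \cpn(G)\leq\cpn(G')+a_1+a_2+a_3
 \qquad\text{and}\qquad
 e(G)=e(G')+a_1+3a_2+6a_3.
\]
By \eqref{eq:counts},
\[
 10a_1+12a_2+15a_3\leq5(a_1+2a_2+3a_3)+5(a_1+a_2)\leq5n.
\]
The induction hypothesis now gives
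\[
 9\cpn(G)+e(G)\leq9\cpn(G')+e(G')+5n
 \leq\frac52(n-1)n+5n=\frac52\,n(n+1).\qedhere
\]
\end{proof}

Our second lemma shows that a dense graph has either a large saving or a large
covering number.

\begin{lemma}\label{lem:greedy}
For every $n$-vertex graph $G$ and every integer $k\geq3$,
\[
 e(G)\leq\frac{2n}{k-2}\bigl(e(G)-\cpn(G)\bigr)+\frac{k^2}{2}\ccn(G).
\]
\end{lemma}

\begin{proof}
Take a maximal family of vertex-disjoint cliques of order $k$, and let $U$ be
its union. These $|U|/k$ cliques and the remaining single edges form a clique
partition, so
\[
 e(G)-\cpn(G)\geq\frac{|U|}{k}\left(\binom k2-1\right)\geq\frac{k-2}{2}\,|U|.
\]
By maximality, each clique of $G$ has fewer than $k$ vertices outside $U$, and
so contains at most $k^2/2$ edges of $G-U$. Applying this to a smallest clique
cover gives $e(G-U)\leq k^2\ccn(G)/2$. At most $n|U|$ edges meet $U$, and the
lemma follows.
\end{proof}

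It remains to substitute the first inequality into the second.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Put $\delta=n(n+1)/4-\cpn(G)$ and $t=\ccn(G)$. By Lemma~\ref{lem:edges},
\[
 0\leq e(G)-\cpn(G)\leq10\delta.
\]
Lemma~\ref{lem:greedy} with $k=\lceil3n^{1/3}\rceil$ therefore yields
\[
 \frac{n^2}{4}\leq\cpn(G)+\delta\leq e(G)+\delta
 \leq\left(\frac{20n}{k-2}+1\right)\delta+\frac{k^2}{2}\,t.
\]
The coefficients of $\delta$ and $t$ are $(20/3+o(1))n^{2/3}$ and
$(9/2+o(1))n^{2/3}$, so both are at most $7n^{2/3}$ for large $n$. Since
$\delta,t\geq0$, we get $\delta+t\geq n^{4/3}/28$, which is the required
inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:lower} allows us to take $C_1=2$. Since
$n(n+1)/4=\lfloor n^2/4\rfloor+O(n)$, Proposition~\ref{prop:upper} allows us to
take $C_2=1/30$.
\end{proof}

\end{document}
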